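\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Vertical distribution via three-term relations]{Vertical Distribution of Unitary Special Cycles via Three-Term Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

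\begin{document}

\begin{abstract}
We give a short proof of a vertical distribution relation for the Gan--Gross--Prasad cycles on a unitary Shimura threefold at an inert prime. One matrix identity yields a three-term relation for each of two Hecke operators, and the rest is polynomial division. We obtain the relation stated by Boumasmoud, Brooks and Jetchev for integral combinations of special cycles. We also show that their theorem is false if read literally: individual special cycles require a longer trace, and the fields of definition require a correction of index at most two.
\end{abstract}

\maketitle

\section{Introduction}

Heegner points $x_n$ of conductor $p^n$ satisfy $T_px_n=\Tr x_{n+1}+x_{n-1}$, as one sees by listing the $p+1$ cosets that define $T_p$. This relation is the source of the universal norms of anticyclotomic Iwasawa theory \cite{PR}.

Boumasmoud, Brooks and Jetchev \cite{BBJ} stated an analogue for the cycles attached to $\bU(1,1)\subset\bU(2,1)\times\bU(1,1)$, which come from the conjectures of \cite{GGP} and were studied in \cite{J}. Their argument uses partial Hecke operators on a product of trees. A later and more general approach combines Boumasmoud's theorem that a successor operator is a right root of the Hecke polynomial \cite{B1} with a study of stabilizers; see \cite[\S1.2]{B2} and \cite{Z}. Loeffler \cite{L} obtains norm-compatible classes from an open orbit on a flag variety. In this article we treat the threefold in the same way as Heegner points, by listing cosets.

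\subsection{Main theorem}
Let $E/F$ be a CM extension, and let $\tau$ be a prime of $F$, inert in $E$, whose residue field has $q$ elements. Let $W\subset V$ be hermitian spaces over $E$, of signatures $(1,1)$ and $(2,1)$ at one real place and positive definite at the others. Embed $\bH=\Res_{F/\Q}\bU(W)$ diagonally in $\bG=\Res_{F/\Q}(\bU(V)\times\bU(W))$, and fix a level $K\subset\bG(\A_f)$ for which $\tau$ is allowable. Sections \ref{sec:sv} and \ref{sec:hecke} recall this condition, the set $\cZ=\cZ_K(\bG,\bH)$ of special cycles, and the monic Hecke polynomial $H_\tau(z)=\sum_{i=0}^6C_iz^i$. The ring class field of the order $\cO_{\tau^n}=\cO_F+\tau^n\cO_E$ is denoted by $E[\tau^n]$. Our hypotheses are those of \cite{BBJ}.

\begin{assumptions}\label{ass}
(A) Some $\xi\in\cZ$ is defined over a finite abelian extension $L$ of $E$ containing $E[1]$, and the primes above $\tau$ split completely in $L/E[1]$. (B) The local invariants of $\xi$ at $\tau$ are $(0,0)$.
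\end{assumptions}

Put $L[\tau^n]=L\cdot E[\tau^n]$ and $\Tr_{n,m}=\Tr_{L[\tau^n]/L[\tau^m]}$. Fields of definition are taken over $L$. Theorem 1.2 of \cite{BBJ} (we refer throughout to the arXiv version) asserts that there are cycles $\xi_n\in\cZ$ with field of definition $L[\tau^n]$ such that, for large $n$,
\begin{equation}\label{eq:BBJ}
\Tr_{n+6,n+5}\,(C_6\xi_{n+6}+\dots+C_1\xi_{n+1}+C_0\xi_n)=0 .
\end{equation}
This cannot be proved as worded. Since $C_6=1$, the left side is a sum of $q$ distinct elements of $\cZ$ plus a multiple of $q$, so it is nonzero. We prove the following corrected form. Let $\mu$ be the group of roots of unity of $E$, and fix $n_0\ge1$ such that $1$ is the only element of $\mu$ congruent to $1$ modulo $\tau^{n_0}$.

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass} there are special cycles $z_n\in\cZ$ with the following properties, where $\zeta_n$ is the sum of the distinct conjugates of $z_n$ over $L[\tau^n]$.
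\begin{enumerate}
\item[(i)] The field of definition of $\zeta_n$ is $L[\tau^n]$ or a subfield of index two.
\item[(ii)] For $n\ge n_0$ one has $\Tr_{n+6,n+1}\big(\sum_{i=0}^6q^{6i}C_i\zeta_{n+i}\big)=0$.
\item[(iii)] Fix $m\ge n_0$. There are cycles $\xi_n\in\Z[\cZ]$, with the same fields of definition as the $\zeta_n$, such that for all $n\ge m$ the relation \eqref{eq:BBJ} holds and $\Tr_{n,m}\xi_n=q^{6n}\Tr_{n,m}\zeta_n$.
\end{enumerate}
\end{thm}

Like the cycles of \cite{BBJ}, $z_n$ has local invariants $(n,n)$. Whenever its field of definition is $L[\tau^n]$, as asserted there, we have $\zeta_n=z_n$, and (iii) gives both conclusions of \cite[Thm.~1.2]{BBJ} with $\Z[\cZ]$ in place of $\cZ$. Remark \ref{rem:exact} gives a sufficient condition for this. Neither of our two changes can be omitted. As \cite{BBJ} indexes the $C_i$ in both orders, we rule out both.

\begin{prop}\label{prop:false}
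\begin{enumerate}
\item[(a)] Suppose that for all large $n$ the cycle $\xi_n\in\cZ$ is defined over $L[\tau^n]$ but not over $L[\tau^{n-1}]$. Then \eqref{eq:BBJ} fails for all large $n$, and so does the relation with $C_{6-i}$ in place of $C_i$.
\item[(b)] Suppose that a nonprincipal ideal of $F$ becomes principal in $E$. Then there is a choice of $L$ in Assumptions \ref{ass} such that no element of $\Z[\cZ]$ has field of definition $L[\tau^n]$ with $n\ge n_0$.
\end{enumerate}
\end{prop}

\subsection{Strategy of proof}
We let the two factors of $\bG$ vary independently, which gives cycles $z_{a,b}$ with $z_n=z_{n,n}$. Lemma \ref{lem:key} reads off their Galois conjugates from one matrix entry. For two Hecke operators $T$ and $S$ it gives
\[
Tz_{a,b}=q^3\Tr z_{a+1,b}+z_{a-1,b},\qquad Sz_{a,b}=q^2z_{a,b+1}+z_{a,b-1}.
\]
The tensor product of the corresponding quadratic polynomials divides $H_\tau$, and this proves (ii). Part (iii) follows by a formal recursion, and (i) is class field theory. The proof uses no buildings, successor or predecessor operators, or extension of the Hecke algebra, and no lemma of \cite{BBJ}.

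The parameters $(a,b)$, and the idea of following the Hecke operators on them, come from Jetchev's work on the horizontal relation \cite{J}. The use of a unipotent element in general position is common to \cite{BBJ} and \cite{L}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The last two sections, on which it does not depend, prove Proposition \ref{prop:false} and construct norm-compatible families.

\section{Unitary Shimura Varieties}\label{sec:sv}

\subsection{Local groups}
Let $\cO$ be the ring of integers of $E_\tau$, let $\cO^-$ be its subgroup of elements of trace zero, and let $\varpi\in F_\tau$ be a uniformizer. Put $G_V=\bU(V)(F_\tau)$ and $G_W=\bU(W)(F_\tau)$. Allowability provides a basis $e_+,e_0,e_-$ of $V_\tau$, with antidiagonal Gram matrix of $1$'s, such that $e_+,e_-$ span $W_\tau$ and $K=K_\tau\times K^{(\tau)}$ with $K_\tau=K_V\times K_W$. Here $K_V$ and $K_W$ are the groups of integral matrices in $G_V$ and $G_W$. We view $G_W$ as the stabilizer of $e_0$ in $G_V$, and write
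\[
\delta=\diag(\varpi,1,\varpi^{-1}),\qquad
u(\beta,\gamma)=\begin{pmatrix}1&\beta&\gamma\\0&1&-\bar\beta\\0&0&1\end{pmatrix}
\quad(\beta\bar\beta+\gamma+\bar\gamma=0).
\]
The entry $\beta$ is additive in products, and $\delta u(\beta,\gamma)\delta^{-1}=u(\varpi\beta,\varpi^2\gamma)$. As $E_\tau/F_\tau$ is unramified, every $\beta\in\cO$ occurs with some $\gamma\in\cO$. The transpose of $u(0,y)$ is denoted by $u^-(y)$. Both lie in $G_W$, as does $\delta$.

\subsection{Special cycles and the Galois action}
Let $\widehat E^1$ be the group of finite id\`eles of $E$ of norm one to $F$, and $E^1$ its subgroup of principal id\`eles. The map $r(s)=\bar s/s$ sends $\widehat E^\times$ onto $\widehat E^1$. We use the standard description of the cycles \cite[\S2.3]{J}, \cite[\S1.3]{B2}:
\begin{itemize}
\item The map $g\mapsto\cZ_K(g)$ identifies $\cZ$ with $\bZ(\Q)\bH(\Q)\backslash\bG(\A_f)/K$, where $\bZ$ is the center of $\bG$.
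\item The rule $(\det h)\cdot\cZ_K(g)=\cZ_K(hg)$, for $h\in\bH(\A_f)$, defines an action of $\widehat E^1/E^1$ on $\cZ$, and $\Art_E(s)$ acts as $r(s)$.
\end{itemize}
Write $\xi=\cZ_K(g_0)$. For $x\in G_V\times G_W$, let $[x]$ be the cycle obtained by replacing $g_{0,\tau}$ with $x$. Assumption (B) means that $g_{0,\tau}\in(h,h)K_\tau$ for some $h\in G_W$. Thus $[1,1]$ is conjugate to $\xi$ and is defined over $L$.

Let $U_n\subset\widehat E^1$ consist of the norm-one elements of $\cO$ congruent to $1$ modulo $\varpi^n$. Since $E_\tau/F_\tau$ is unramified,
\[
U_n=\{\beta/\bar\beta:\ \beta\in\cO^\times,\ \beta\equiv1\bmod\varpi^n\},
\]
its preimage in $\cO^\times$ under $r$ is $\cO_n^\times=(\cO_{F_\tau}+\varpi^n\cO)^\times$, and $[U_n:U_{n+1}]=q$ for $n\ge1$. Let $A_n$ be the operator on $\Q[\cZ]$ that averages over $U_n$.

We embed $\mu$ in $U_0$, that is, at the place $\tau$ only. By Kronecker's theorem, an element of $E^1$ that is a unit everywhere is a root of unity. Hence $\mu_1=r(\cO_E^\times)$ lies between $\mu^2$ and $\mu$. The inertia group $\Art_E(\cO^\times)$ fixes $L$ and maps onto $\Gal(E[\tau^n]/E[1])=\cO^\times/\cO_E^\times\cO_n^\times$, so
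\begin{equation}\label{eq:gal}
\Gal(L[\tau^n]/L)=U_0/\mu_1U_n .
\end{equation}
For $n\ge m\ge n_0$ we have $\mu\cap U_m=1$. Therefore $\Gal(L[\tau^n]/L[\tau^m])=U_m/U_n$, and
\begin{equation}\label{eq:trace}
\Tr_{n,m}=q^{n-m}A_m\quad\text{on cycles defined over }L[\tau^n].
\end{equation}

\section{Hecke operators}\label{sec:hecke}

\subsection{Coset representatives}
As in \cite{BBJ,J}, the commutative algebra $\cH_\tau$ of double cosets of $K_\tau$ acts on $\Z[\cZ]$ as follows: $\bigsqcup g_iK_\tau$ sends $\cZ_K(g)$ to $\sum\cZ_K(gg_i)$. This commutes with the action of $\widehat E^1$. (It need not agree with the action of geometric correspondences \cite{Sh}, which we do not consider.) Let $t_{1,0}$ and $t_{0,1}$ be the double cosets of $(\delta,1)$ and $(1,\delta)$. Representatives for their cosets are:
\[
\begin{array}{c|ccc}
\text{number of cosets}& q^4\text{, resp. }q^2 & q-1 & 1\\ \hline
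K_V\delta K_V/K_V & u(x,\gamma)\delta & u(0,y/\varpi) & \delta^{-1}\\
K_W\delta K_W/K_W & u^-(y')\delta^{-1} & u^-(y/\varpi) & \delta
\end{array}
\]
Here $x,\gamma\in\cO$, with each class of $x$ modulo $\varpi$ occurring $q^2$ times, $y$ runs over the nonzero classes of $\cO^-/\varpi$, and $y'$ runs over $\cO^-/\varpi^2$. Indeed, by the Cartan decomposition, $K_V\delta K_V$ consists of the elements whose entries have minimal valuation $-1$. The first row lists the Iwasawa representatives $u(\beta,\gamma)\delta^k$ with this property, for $k=1,0,-1$. The second row is the same list with $\beta=0$, conjugated by the swap of $e_+$ and $e_-$.

\subsection{The Hecke polynomial}
Put $T=t_{1,0}-(q-1)$ and $S=t_{0,1}-(q-1)$. In these terms the formula of \cite[Thm.~4.1]{J}, which may be taken as the definition of $H_\tau$, reads
\begin{align*}
H_\tau(z)&=(z^2-q^2Sz+q^6)\,H^{(4)}(z),\\
H^{(4)}(z)&=z^4-TSz^3+(q^2T^2+q^4S^2-2q^6)z^2-q^6TSz+q^{12}.
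\end{align*}

\begin{lem}\label{lem:ideal}
In $\cH_\tau[X,Y]$, the polynomial $H^{(4)}(XY)$ lies in the ideal generated by $P=X^2-TX+q^4$ and $Q=Y^2-SY+q^2$.
\end{lem}

\begin{proof}
Work modulo $Q$ and put $Y'=S-Y$, so that $YY'=q^2$. Expanding shows that $H^{(4)}(z)=(z^2-TYz+q^4Y^2)(z^2-TY'z+q^4Y'^2)$. At $z=XY$ the first factor is $Y^2P$.
\end{proof}

\section{The main theorem}\label{sec:proof}

\subsection{Definition of the cycles}
Fix $u=u(1,\gamma_0)\in K_V$. For $a,b\ge0$ put
\[
z_{a,b}=[u\delta^a,\delta^{-b}],\qquad z_n=z_{n,n}.
\]

\begin{lem}\label{lem:key}
If the last column of $k\in K_V$ is proportional to $(\gamma,-\bar\beta,1)^t$, with $\gamma\in\cO$ and $\beta\in\cO^\times$, then
\[
[k\delta^a,\delta^{-b}]=(\beta/\bar\beta)\cdot z_{a,b}.
\]
Moreover, $U_a$ fixes $z_{a,b}$.
\end{lem}

\begin{proof}
The column is isotropic, so $u(\beta,\gamma)\in K_V$ is defined. The matrix $u(\beta,\gamma)^{-1}k\in K_V$ preserves the line through $e_-$. It is therefore lower triangular and fixes the coset $\delta^aK_V$, so we may assume $k=u(\beta,\gamma)$. Let
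\[
h=u(0,\gamma-\beta\bar\beta\gamma_0)\,\diag(\beta,1,\bar\beta^{-1})\in K_W .
\]
Then $hu=k\diag(\beta,1,\bar\beta^{-1})$, so $hu\delta^aK_V=k\delta^aK_V$. Being upper triangular, $h$ fixes $\delta^{-b}K_W$. As $\det h=\beta/\bar\beta$, the formula follows.

Given a unit $\beta=1+\varpi^ax$ with $x\in\cO$, apply the formula to $k=u\delta^au(x,\gamma')\delta^{-a}$ with $\gamma'\in\cO$. Since $k\delta^aK_V=u\delta^aK_V$, the element $\beta/\bar\beta$ fixes $z_{a,b}$.
\end{proof}

\begin{prop}\label{prop:three}
One has
\begin{align}
Tz_{a,b}&=q^4A_az_{a+1,b}+z_{a-1,b}&&(a\ge1),\label{eq:T}\\
Sz_{a,b}&=q^2z_{a,b+1}+z_{a,b-1}&&(a<2b).\label{eq:S}
\end{align}
\end{prop}

\begin{proof}
Multiplying $u\delta^a$ by the first row of the table gives
\[
u(1+\varpi^ax,*)\,\delta^{a+1},\qquad u(1,*)\,\delta^a,\qquad u\delta^{a-1},
\]
with integral entries $*$. By Lemma \ref{lem:key}, the three kinds of cosets contribute $q^4A_az_{a+1,b}$, $(q-1)z_{a,b}$ and $z_{a-1,b}$. This is \eqref{eq:T}.

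Multiplying $\delta^{-b}$ by the second row gives
\begin{equation}\label{eq:list}
u^-(\varpi^{2b}y')\,\delta^{-b-1},\qquad u^-(\varpi^{2b-1}y)\,\delta^{-b},\qquad\delta^{-b+1}.
\end{equation}
Let $\eta\in\varpi^c\cO^-$ with $c\ge1$. The matrix $u^-(\eta)$ has determinant $1$, and $u^-(-\eta)u$ has last column $(\gamma_0,-1,1-\eta\gamma_0)^t$. Lemma \ref{lem:key} therefore gives
\begin{equation}\label{eq:lower}
[u\delta^a,u^-(\eta)\delta^{-j}]=[u^-(-\eta)u\delta^a,\delta^{-j}]\in U_c\cdot z_{a,j}\qquad(j\ge0).
\end{equation}
When $c\ge a$ this cycle is $z_{a,j}$ itself. So for $a<2b$ the contributions are $q^2z_{a,b+1}$, $(q-1)z_{a,b}$ and $z_{a,b-1}$.
\end{proof}

\subsection{The distribution relation}

\begin{prop}\label{prop:rel}
For every $n\ge0$ one has $A_{n+1}\sum_{i=0}^6q^{6i}C_iz_{n+i}=0$.
\end{prop}

\begin{proof}
Define an $\cH_\tau$-linear map $\phi\colon\cH_\tau[X,Y]\to\Q[\cZ]$ by
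\[
\phi(X^iY^j)=q^{4i+2j}A_{n+1}z_{n+i,n+j}.
\]
We have $A_{n+1}A_a=A_{n+1}$ for $a\ge n+1$, so \eqref{eq:T} shows that $\phi$ kills every $X^iY^jP$. By \eqref{eq:S}, it kills $X^iY^jQ$ for $i\le1$. These elements span the ideal $(P,Q)$ over $\cH_\tau$, by division by $P$. Lemma \ref{lem:ideal} now gives $\phi(H_\tau(XY))=0$, which is the claim.
\end{proof}

\subsection{Fields of definition}
It remains to convert averages into traces and to identify the fields.

\begin{lem}\label{lem:stab}
If $h\in G_W$ fixes $u\delta^nK_V$ and $\delta^{-n}K_W$, then $\det h\in U_n$.
\end{lem}

\begin{proof}
The element $h$ preserves the self-dual lattice $M$ spanned by the columns $\varpi^ne_+$, $w=e_++e_0$ and $\varpi^{-n}v$ of $u\delta^n$, where $v=\gamma_0e_+-e_0+e_-$. The vectors of $M$ with integral $e_0$-coordinate project onto $\cO e_++\cO e_-$, so $h\in K_W$. Since $h$ fixes $\delta^{-n}K_W$, it is upper triangular modulo $\varpi^n$, with diagonal $(\lambda,1,\bar\lambda^{-1})$, say. Finally, $he_+-e_+=hw-w$ lies in $M$ and so pairs integrally with $\varpi^{-n}v$. Hence $\lambda\equiv1\bmod\varpi^n$.
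\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $U'$ be the group of determinants of those $h\in\bH(\A_f)$ with $h_\tau=1$ that can be written $h=ck$ with $c\in\bZ(\Q)$ and $k\in g_0Kg_0^{-1}$. It consists of unit id\`eles: on the factor $V$, the scalar $c_V^{-1}$ is the eigenvalue of $k_V$ on $W^\perp$, hence a unit, and $\det h=c_V^3\det k_V$. The $\tau$-component of $\bZ(\Q)$ lies in $K_\tau$. So the double coset description of $\cZ$ gives
\begin{equation}\label{eq:stab}
\operatorname{Stab}_{\widehat E^1}[x]=E^1\cdot U'\cdot\det\operatorname{Stab}_{G_W}(xK_\tau).
\end{equation}
By Lemmas \ref{lem:key} and \ref{lem:stab}, the stabilizer of $z_n$ is $E^1U'U_n$.

Let $\Sigma$ be the group of unit id\`eles $s$ with $s_\tau=1$ such that $\Art_E(s)$ fixes $L$. Then $\Gal(E^{\mathrm{ab}}/L[\tau^n])=\Art_E(\cO_n^\times\times\Sigma)$. Writing $\epsilon^{(\tau)}$ for the part of $\epsilon$ away from $\tau$, define subgroups of $\mu$ by
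\[
\Delta_0=\{\epsilon\in E^1:\epsilon^{(\tau)}\in U'\},\qquad
\Delta=\{\epsilon\in E^1:\epsilon^{(\tau)}\in r(\Sigma)U'\},
\]
and view them in $U_0$. As $\Sigma$ fixes $z_0=[1,1]$, we have $r(\Sigma)\subset E^1U'U_0$, that is, $r(\Sigma)U'=\Delta^{(\tau)}U'$. On the cycles $[x]$, the group $U'$ acts trivially and $\epsilon^{(\tau)}$ acts as $\epsilon_\tau^{-1}$. Thus $\Sigma$ and $\Delta$ induce the same group of permutations of these cycles, and $\zeta_n$ is the sum of the $\Delta$-orbit of $z_n$.

It follows that the stabilizers of $z_n$ and $\zeta_n$ in $U_0$ are $\Delta_0U_n$ and $\Delta U_n$. The image of $\Delta U_n$ in the group \eqref{eq:gal} has order at most $[\mu:\mu^2]=2$, which proves (i).

(ii) For $n\ge n_0$ we have $\Delta\cap\Delta_0U_n=\Delta_0$. Hence $\zeta_n=Nz_n$, where $N=\sum_{\epsilon\in\Delta/\Delta_0}\epsilon$ does not depend on $n$. Apply $N$ to Proposition \ref{prop:rel} and use \eqref{eq:trace}.

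(iii) Put $\xi_n=q^{6n}\zeta_n$ for $n\le m+5$, and for $n\ge m$ put
\[
\xi_{n+6}=q^{6(n+6)}(1-A_{n+5})\zeta_{n+6}-\sum_{i=0}^5C_i\xi_{n+i}.
\]
By induction and \eqref{eq:trace}, $\xi_n$ is integral, defined over $L[\tau^n]$ and fixed by $\Delta$. Applying $A_{n+5}$ gives \eqref{eq:BBJ}. The sequences $A_m\xi_n$ and $q^{6n}A_m\zeta_n$, for $n\ge m$, have the same first six terms. Both satisfy the recurrence with polynomial $H_\tau$, by \eqref{eq:BBJ} and (ii), so they coincide.

Finally, let $n\ge m+6$. An element of $U_0$ that fixes $\xi_n$ also fixes
\[
(1-A_{n-1})\xi_n=q^{6n-1}(q\zeta_n-\Tr_{n,n-1}\zeta_n).
\]
The $q$ terms of this trace have disjoint supports, because $U_{n-1}\cap\Delta U_n=U_n$. So the positive part of the right side is a nonzero multiple of $\zeta_n$, and the element fixes $\zeta_n$. Thus $\xi_n$ and $\zeta_n$ have the same field of definition.
\end{proof}

\begin{rem}\label{rem:exact}
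If $\Delta=1$, then $\zeta_n=z_n$ and the field of definition is exactly $L[\tau^n]$. This holds if $E/F$ ramifies at a place $v$ of residue characteristic $\ell\nmid\#\mu$ at which $K$ has pro-$\ell$ image in $\bU(V)(F_v)$. Indeed, the elements of $r(\Sigma)$ and the determinants $c_V^3\det k_V$ then reduce to $1$ in the residue field at $v$, into which $\mu$ injects.
\end{rem}

\begin{rem}
The formula for $H_\tau$ gives $q^{6i}C_i=q^{18}C_{6-i}$. So (ii) can be written $\Tr_{n+6,n+1}(C_0\zeta_{n+6}+\dots+C_6\zeta_n)=0$, and the rational cycles $q^{-6n}\xi_n$ satisfy \eqref{eq:BBJ} with the coefficients reversed. The proof also works with $H^{(4)}$ in place of $H_\tau$, and then gives relations with five terms.
\end{rem}

\section{Necessity of the corrections}

\begin{proof}[Proof of Proposition \ref{prop:false}(a)]
Let $n$ be large and put $m=n+5$. The coefficient of $\xi_{m+1}$ in $\Tr_{m+1,m}\xi_{m+1}$ lies strictly between $0$ and $q$, while the other terms of \eqref{eq:BBJ} are divisible by $q$. So \eqref{eq:BBJ} fails.

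For the reversed relation we use the Local Conductor Formula of \cite[\S1.2]{J}. It says that the $G_W$-orbits on $(G_V\times G_W)/K_\tau$ are classified by invariants $(a,b)\in\Z_{\ge0}^2$, and that the stabilizer of a point has determinant group $U_{\min(a,2b)}$. Here $a$ is the distance from the first vertex to its projection on the tree of $G_W$, and $b$ is the distance from that projection to the second vertex. The pair $(u\delta^a,\delta^{-b})$ has invariants $(a,b)$. Indeed, the lattice of $u\delta^a$ contains a vector with $e_0$-coordinate $\varpi^{-a}$, so its distance to the subtree is at least $a$, and this is attained at the standard lattice.

Lemma \ref{lem:key} and formulas \eqref{eq:T}--\eqref{eq:stab} hold for any $g_0$. After changing $g_0$ and conjugating the family, we may therefore assume $\xi_m=z_{a,b}$. As $U_{m-1}$ does not fix $\xi_m$, we have $a\ge m$ and $2b\ge m$. Choose $\sigma\in U_{m-1}\setminus U_m$ and apply $1-\sigma$ to the reversed relation. Since $C_0=q^{18}$ and $C_1=-q^{12}S(T+q^2)$, we get
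\[
q^5(1-\sigma)\Tr_{m+1,m}\xi_{m+1}=(1-\sigma)\,S(T+q^2)z_{a,b}.
\]
All cycles on the left have the same invariants. By \eqref{eq:T}, \eqref{eq:list} and \eqref{eq:lower}, for both $a'=a$ and $a'=a+1$, the part of $S(T+q^2)z_{a,b}$ with invariants $(a',b+1)$ is a nonempty sum of $U_m$-translates of $z_{a',b+1}$. By \eqref{eq:stab}, the stabilizer of $z_{a',b+1}$ in $U_0$ lies in $\mu U_m$, which does not contain $\sigma$. Thus $1-\sigma$ kills neither part. Two different invariants occur on the right, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:false}(b)]
Let $L$ be the field of definition of $\xi$ over $E[1]$. It satisfies (A), since $r(E_\tau^\times)=U_0$ fixes $\xi$. Let $s\in\widehat F^\times$ generate the ideal in question. Then $\Art_E(s)$ fixes $E[1]$. It fixes every special cycle, because $r(s)=1$, and hence it fixes $L$. It suffices to show that it does not fix $E[\tau^n]$ for $n\ge n_0$. Otherwise $s\in\theta\,\widehat\cO_{\tau^n}^\times$ with $\theta\in E^\times$. Then $r(\theta)\in\mu\cap U_n=1$, so $\theta\in F$ and the ideal is principal in $F$, a contradiction.
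\end{proof}

A classical instance of (b) is the ideal $(2,\sqrt{10})$ of $F=\Q(\sqrt{10})$, which is generated by $\sqrt{-2}$ in $E=F(\sqrt{-2})$.

\begin{rem}
The last step of \cite[\S4.2]{BBJ} requires the predecessor operator to preserve the elements called balanced there. It does not: it sends the sum of the successors of a vertex to a multiple of that single vertex.
\end{rem}

\section{Norm-Compatible Families}

The three-term relations also give universal norms directly. Let $R$ be a commutative $\cH_\tau$-algebra containing a root $\alpha$ of $P$ and a root $\rho$ of $Q$, both invertible. For example, $R$ may be a field of characteristic zero that receives a system of Hecke eigenvalues and splits $P$ and $Q$. By the proof of Theorem \ref{thm:main}, the cycle $Nz_{a,b}$ is defined over $L[\tau^a]$. In $R\otimes_{\cH_\tau}\Z[\cZ]$ put
\[
w_{a,b}=\rho Nz_{a,b}-Nz_{a,b-1},\qquad
y_n=\Big(\frac{q^5}{\alpha\rho}\Big)^n(\alpha w_{n,n}-w_{n-1,n}).
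\]

\begin{lem}
For $n\ge n_0$ one has $\Tr_{n+1,n}y_{n+1}=y_n$.
\end{lem}

\begin{proof}
From \eqref{eq:T} and $T\alpha-q^4=\alpha^2$ we get
\[
q^3\Tr_{n+1,n}(\alpha w_{n+1,n+1}-w_{n,n+1})=\alpha(\alpha w_{n,n+1}-w_{n-1,n+1}).
\]
From \eqref{eq:S} and $S\rho-q^2=\rho^2$ we get $q^2w_{a,n+1}=\rho w_{a,n}$ for $a\le n$. Substituting this in the right side proves the lemma.
\end{proof}

\end{document}
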